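\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\pf{\noindent {\it Proof.} }
\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\nes}{ne}
\DeclareMathOperator{\al}{al}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\nega}{neg}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coinv}{coinv}
\def\F{\mathcal{F}}

\begin{document}
\begin{center}
{\Large\bf Crossings, nestings and alignments\\ in fillings of arbitrary shapes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Kasraoui and Zeng found an involution on set partitions that exchanges crossings and nestings and preserves alignments. This symmetry was later extended to moon and layer polyominoes. We determine all the shapes on which it holds: the only obstruction is one configuration on three rows and three columns, and in its absence there is an explicit involution. We then allow arbitrary row and column sums, with a natural weight, and a general signed rule for counting pairs. Here too the symmetry is equivalent to a condition on three rooks, and it comes with a product formula.

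\section{Introduction}

A \emph{cell} is a point $(x,y)\in\mathbb Z^2$, lying in column $x$ and row $y$; rows are numbered upwards. A \emph{shape} is any finite set $P$ of cells, not necessarily connected or convex. A \emph{placement} on $P$ is a subset $F\subseteq P$, whose elements are called \emph{rooks}, with at most one rook in each column. Its \emph{type} $\lambda$ records the number of rooks in every row and every column. We write $\F_P(\lambda)$ for the set of placements of type $\lambda$.

Two rooks $(x,y)$ and $(x',y')$ with $x<x'$ and $y\neq y'$ form:
\begin{itemize}
\item[(i)] a \emph{crossing} if $y<y'$ and the rectangle that they span lies in $P$;
\item[(ii)] a \emph{nesting} if $y>y'$ and this rectangle lies in $P$;
\item[(iii)] an \emph{alignment} if this rectangle does not lie in $P$.
\end{itemize}
Let $\cro(F)$, $\nes(F)$ and $\al(F)$ count these pairs. Crossings and nestings are also known as northeast and southeast chains of length two. On the staircase $\Delta_n=\{(i,j):1\le i<j\le n\}$, the placements with at most one rook in each row are the edge sets of the partitions of $[n]=\{1,\dots,n\}$, and all these terms have their usual meaning.

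\begin{defn}
A \emph{window} is a set $\{x_1<x_2<x_3\}\times\{y_1<y_2<y_3\}$ of nine cells, not necessarily in $P$. Its \emph{quadrants} are the four rectangles of cells $[x_i,x_{i+1}]\times[y_j,y_{j+1}]$, $i,j\in\{1,2\}$. The window is a \emph{dent} of $P$ if two diagonally opposite quadrants are contained in $P$ and the other two are not.
\end{defn}

Klazar~\cite{Kl} proved that $(\cro,\nes)$ has a symmetric distribution on matchings. Kasraoui and Zeng~\cite{KZ} obtained this, by an involution, on the partitions of each type. Their theorem was extended to linked partitions by Chen, Wu and Yan~\cite{CWY}. Kasraoui~\cite{Ka} extended it to placements on \emph{moon polyominoes}, the shapes whose rows and columns are intervals and whose rows, as sets of columns, are pairwise comparable. Our first result says exactly how far it extends.

\begin{thm}\label{thm:shapes}
For any shape $P$ the following are equivalent.
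\begin{itemize}
\item[(i)] $P$ has no dent.
\item[(ii)] For every type $\lambda$ there is an involution $\varphi$ of $\F_P(\lambda)$ with
\[
\al(\varphi(F))=\al(F),\quad \cro(\varphi(F))=\nes(F),\quad \nes(\varphi(F))=\cro(F).
\]
\item[(iii)] $\cro$ and $\nes$ are equidistributed on $\F_P(\lambda)$ for every type with three rooks.
\end{itemize}
\end{thm}

The involution is explicit, and on set partitions it is that of \cite{KZ}. A moon polyomino has no dent, since the top and bottom rows of a dent would be incomparable. Further shapes without dents are all bar graphs (columns of arbitrary heights on a common base) and all rectangles with one rectangular hole. Among skew shapes, those without dents were singled out by Jel\'\i nek and Karpilovskij~\cite{JK}, who studied their fillings avoiding a chain of given length.

The theorem of \cite{Ka} has also been strengthened by changing the way pairs are counted. Phillipson, Yan and Yeh~\cite{PYY} require only the four corners of the rectangle to be in $P$. They prove the symmetry for \emph{layer polyominoes}, whose rows are pairwise comparable intervals. Chen, Wang, Yan and Zhao~\cite{CWYZ} interchange crossings and nestings according to signs put on the rows or columns of a moon polyomino, and Wang and Yan~\cite{WY} put signs on its cells. To our knowledge these are the most general results of this kind, and they give sufficient conditions. We give a necessary and sufficient one in a setting that contains them all.

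A \emph{frame} is a set of four cells $\{x,x'\}\times\{y,y'\}\subseteq P$. It is the union of two \emph{diagonals} of two cells each. It is \emph{solid} if the rectangle that it spans lies in $P$.

\begin{defn}
A \emph{board} $(P,Q)$ is a shape $P$ with a set $Q$ of frames which is \emph{closed}: if two frames of $Q$ share a side, the third frame in their union is in $Q$. A \emph{potential} is a map $\omega:P\to\mathbb R$ having different sums on the two diagonals of each frame of $Q$. The diagonal with the larger sum is \emph{positive}, and the other is \emph{negative}.
\end{defn}

The set of solid frames and the set of all frames are both closed. For the \emph{standard} potential $\omega(x,y)=xy$, the northeast diagonals are the positive ones.

A \emph{filling} is a map $M:P\to\mathbb N$, and its type is the list of its row and column sums. Let $\pos(M)$ (resp. $\nega(M)$) be the sum of $M(e)M(e')$ over the positive (resp. negative) diagonals $\{e,e'\}$. With $[m]=(p^m-q^m)/(p-q)$ and $[m]!=[1][2]\cdots[m]$, set
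\begin{equation}\label{eq:Z}
Z_\lambda(p,q)=\sum_{M\text{ of type }\lambda}\frac{p^{\pos(M)}q^{\nega(M)}}{\prod_{e\in P}[M(e)]!}.
\end{equation}
If the column sums are at most $1$, this is the ordinary generating polynomial of $\F_P(\lambda)$. For larger sums the denominators are needed: without them, the $2\times2$ square with row and column sums $(2,1)$ gives $p^2+q$.

A \emph{flip} of a placement moves two rooks from one diagonal of a frame of $Q$ to the other. Flips are the edges of a graph on $\F_P(\lambda)$, whose components we call \emph{classes}. A class is \emph{bipolar} if it has exactly one element with $\pos=0$ and exactly one with $\nega=0$. It is \emph{homogeneous} if the degree $\pos+\nega$ is constant on it. A class of placements with three rooks has at most six elements.

\begin{thm}\label{thm:boards}
Let $(P,Q)$ be a board with a potential $\omega$.
\begin{itemize}
\item[(a)] $Z_\lambda(t,1)=Z_\lambda(1,t)$ for all $\lambda$ if and only if every class with three rooks is bipolar.
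\item[(b)] $Z_\lambda(p,q)=Z_\lambda(q,p)$ for all $\lambda$ if and only if every class with three rooks is bipolar and homogeneous.
\end{itemize}
In case (b), the generating polynomial of every class is a product of $p,q$-multinomial coefficients, and $Z_\lambda$ is the same for all potentials satisfying the condition. If the condition in (a) or (b) fails, the corresponding identity fails for a type of total sum at most $4$.
\end{thm}

\begin{cor}\label{cor:corners}
Let $Q$ be the set of all frames of a shape $P$, with the standard potential. Then $Z_\lambda$ is symmetric for all $\lambda$ if and only if there is no window $W$ such that $W\setminus P$ consists of
\begin{itemize}
\item[(i)] the central cell of $W$ alone, or
\item[(ii)] two cells, in different rows and different columns.
\end{itemize}
For the identities $Z_\lambda(t,1)=Z_\lambda(1,t)$ the same criterion holds, except that a window (ii) is forbidden only when its complete row and complete column meet in its centre or in a corner.
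\end{cor}

Layer polyominoes satisfy this condition, so Corollary~\ref{cor:corners} contains the symmetry of \cite{PYY}.

A \emph{charge} is a map $\chi:P\to\{\pm1\}$. In a solid frame, let the crossing be positive if the southeast corner has charge $+1$, and the nesting be positive otherwise. These signs come from the potential $-\chi(x,y)4^{x-y}$, since the southeast corner outweighs the other three together.

\begin{cor}\label{cor:charges}
Let $Q$ be the set of solid frames of a shape $P$ with a charge $\chi$. Then $Z_\lambda$ is symmetric for all $\lambda$ if and only if $P$ has no dent, and no window in which the northwest quadrant is the only one not contained in $P$ and
\[
\chi(x_2,y_1)=\chi(x_3,y_2)\neq\chi(x_3,y_1).
\]
In that case $Z_\lambda$ is the same as for the constant charge $+1$.
\end{cor}

The displayed pattern cannot occur if $\chi$ depends only on the row or only on the column. Thus the equidistribution theorems of \cite{CWYZ} hold on every shape without dents.

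Our involution codes a placement by words and reverses them. This idea comes from \cite{DV,KZ,Ka}; what we add is a system of trees that makes it work without convexity. For Theorem~\ref{thm:boards} we use the graph cohomology of Goresky, Kottwitz and MacPherson~\cite{GKM}. The reduction to three rooks is modelled on the reduction to two-dimensional subgraphs of Guillemin and Zara~\cite{GZ}. Our graphs need not be regular, and we give a direct proof. The only result that we quote is MacMahon's formula
\begin{equation}\label{eq:macmahon}
\sum_w p^{\coinv(w)}q^{\inv(w)}=\frac{[m_1+\cdots+m_k]!}{[m_1]!\cdots[m_k]!}.
\end{equation}
Here $w$ runs over the words with $m_i$ letters $i$, and $\coinv(w)$ (resp. $\inv(w)$) counts the pairs $i<j$ with $w_i<w_j$ (resp. $w_i>w_j$).

Section~2 constructs $\varphi$ and proves Theorem~\ref{thm:shapes}. Section~3 proves Theorem~\ref{thm:boards} and its corollaries.

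\section{Proof of Theorem~\ref{thm:shapes}}

We work on a general board $(P,Q)$, since the construction is used again in Section~3. A \emph{transversal} of a window is a placement of three rooks occupying its three rows and three columns.

\begin{lem}\label{lem:windows}
The frames of $Q$ inside a window, and the graph of flips on its transversals (isolated vertices omitted), are of one of the following kinds.
\begin{center}\rm\small
\begin{tabular}{cll}
kind & frames & graph\\ \hline
A & at most one, or three in two rows or two columns & disjoint edges\\
B & two, with one common cell & path with two edges\\
C & three, any two with one common cell & star with three edges\\
D & the five that avoid a cell $h$ & $4$-cycle, and an edge if $h\in P$\\
E & all nine & $K_{3,3}$
\end{tabular}
\end{center}
A class with three rooks in at most two rows is a vertex, an edge or a triangle.
\end{lem}

\pf \emph{Label} each frame by the cell of the window in the row and column that the frame omits. As $Q$ is closed, each row or column of the window contains $0$, $1$ or $3$ labels. If none contains three, there is at most one label, or the kind is B or C. Otherwise suppose, by symmetry, that a row is full of labels. A label outside this row forces its column to be full. One more label forces a second column, and then every row, to be full. This gives the kinds A, D and E. Two distinct transversals differ by a flip exactly when they share a label, which gives the graphs. For the last assertion, two rows and three columns contain $0$, $1$ or $3$ frames of $Q$. \qed

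Call the board \emph{flat} if it has no window of kind B or C. By the lemma, this means that all classes with three rooks are homogeneous. When $Q$ is the set of solid frames, a window is of kind E if four quadrants lie in $P$, of kind D if exactly three do, of kind B if it is a dent, and of kind A otherwise. So this board is flat if and only if $P$ has no dent.

In the next three lemmas the board is flat. Let $R_x=\{y:(x,y)\in P\}$. The \emph{span} of two distinct rows $y,y'\in R_x$ is the set of columns
\[
C_x(y,y')=\{x\}\cup\{x':\{x,x'\}\times\{y,y'\}\in Q\}.
\]

\begin{lem}\label{lem:spans}
(a) If $x'\in C_x(y,y')$, then $C_{x'}(y,y')=C_x(y,y')$.

(b) Of the three spans determined by three rows of $R_x$, two are equal and contained in the third. In particular, any two of them are comparable.
\end{lem}

\pf Part (a) holds because $Q$ is closed. For the same reason, a column lying in two of the three spans lies in all three. It remains to show that at most one span has a private column, that is, a column in neither of the others.

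Suppose that two spans have private columns $x'$ and $x''$. The two corresponding frames share exactly one cell, so their window is of kind D or E. Their labels are in different rows, so one of them lies in a column full of labels. Then all three frames on the columns $x,x'$, or all three on $x,x''$, are in $Q$. This contradicts the choice of $x'$ and $x''$. \qed

By (b), for each $m\ge1$ the relation ``$y=y'$ or $|C_x(y,y')|\ge m$'' is an equivalence on $R_x$. Call its equivalence classes the \emph{blocks of level $m$}. The distinct blocks of all levels, ordered by inclusion, form a tree $T_x$ whose root is $R_x$ and whose leaves are the single rows.

Let $Y$ be an internal vertex of $T_x$, and $m$ its largest level. Call its children its \emph{parts}, and number them by increasing least element. Two rows in different parts have a span of size exactly $m$. By (b), two such pairs with a common row have the same span. Hence all such pairs have the same span $X$. We identify the vertex $Y$ with the set of cells $X\times Y\subseteq P$, and call it a \emph{node} of \emph{width} $|X|=m$. A node below it in $T_x$ has a larger width.

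\begin{lem}\label{lem:nodes}
If $X\times Y$ is a node of $T_x$ and $x'\in X$, then $X\times Y$ is a node of $T_{x'}$, and the two trees coincide below it.
\end{lem}

\pf By Lemma~\ref{lem:spans}(b), the span of any two rows of $Y$ contains $X$. By (a), these spans are the same for $x$ and for $x'$. So $Y$ lies in a block of level $m=|X|$ for $x'$, and it suffices to show that it is the whole block. Suppose that the block has a row $y''\notin Y$, and take $y,y'$ in different parts of $Y$. The span $C_{x'}(y,y'')$ has at least $m$ elements and is comparable with $C_{x'}(y,y')=X$, so it contains $x$. By (a) we get $|C_x(y,y'')|\ge m$, whence $y''\in Y$, a contradiction. \qed

We may therefore speak of the nodes of the board. The nodes containing a cell $(x,y)$ are those on the path from the root of $T_x$ to the leaf $y$. Moreover:
\begin{equation}\label{eq:pairs}
\parbox{0.82\textwidth}{two rooks $(x,y)$, $(x',y')$ form a diagonal of a frame of $Q$ if and only if they lie in different parts of a node, and this node is unique.}
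\end{equation}
Indeed, the only candidate is the last common ancestor of $y$ and $y'$ in $T_x$, whose set of columns is $C_x(y,y')$.

Given a placement $F$ and a node $\nu$, read the rooks in $\nu$ from left to right and write down the numbers of their parts. This gives a word $w_\nu(F)$.

\begin{lem}\label{lem:code}
Let $K$ be the class of a placement $F_0$. The map $F\mapsto(w_\nu(F))_\nu$ is a bijection from $K$ onto the set of all families $(w_\nu)_\nu$ in which each $w_\nu$ is a rearrangement of $w_\nu(F_0)$.
\end{lem}

\pf List the nodes by weakly increasing width. Given a family $(w_\nu)$, run the following algorithm.
\begin{enumerate}
\item For each column $x$ occupied in $F_0$, put a token $x$ on the root of $T_x$.
\item Treat the nodes $\nu$ in turn. Sort the tokens on $\nu$ in increasing order, and move the $i$-th one to the child given by the $i$-th letter of $w_\nu$.
\item If the token $x$ ends on the row $y$, put a rook on $(x,y)$.
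\end{enumerate}
By Lemma~\ref{lem:nodes}, the children of $\nu$ do not depend on the token, and the token $x$ stays in $T_x$. Applied to the words of a placement with the same occupied columns as $F_0$, the algorithm returns that placement.

Rearranging $w_\nu$ does not change how many tokens go from $\nu$ to each child. By induction, for any rearrangements of the words of $F_0$, each node holds the right number of tokens when its turn comes, and each row receives as many as for $F_0$. The output is thus a placement of the type of $F_0$ with the prescribed words. Let $K'$ be the set of these outputs. We must show that $K'=K$.

Flip two rooks lying in different parts of $\nu$. Their tokens keep their routes down to $\nu$ and exchange their routes below $\nu$. So two letters of $w_\nu$ are transposed, the words below $\nu$ are rearranged, and the other words do not change. Hence $K'$ is stable under flips. If the two letters formed a coinversion, then $\coinv(w_\nu)$ decreases, so the sequence $(\coinv(w_\mu))_\mu$ decreases lexicographically. Such flips therefore lead from any element of $K'$ to the unique one whose words are all weakly decreasing. So $K'$ is connected, and $K'=K$. \qed

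\noindent{\it Proof of Theorem~\ref{thm:shapes}.}
(i)$\Rightarrow$(ii). The board of solid frames is flat. On this board $C_x(y,y')\supseteq C_x(y,y'')$ for rows $y<y'<y''$ of $R_x$. Hence the parts of a node $X\times Y$ are intervals of $Y$, numbered upwards, and \eqref{eq:pairs} gives
\[
\cro(F)=\sum_\nu\coinv(w_\nu(F)),\qquad \nes(F)=\sum_\nu\inv(w_\nu(F)).
\]
Define $\varphi(F)$ as the element of the class of $F$ obtained by \emph{reversing every word} $w_\nu(F)$. By Lemma~\ref{lem:code} this is an involution of $\F_P(\lambda)$, and it exchanges $\cro$ and $\nes$. It preserves $\al$ because $\cro+\nes+\al$, the number of pairs of rooks in different rows, depends only on $\lambda$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Suppose that $P$ has a dent. After a reflection, its southwest and northeast quadrants lie in $P$. Its transversals are the placements of one type. One of them has two crossings, two have a single nesting, and any others have neither. So $\cro$ takes the value $2$ and $\nes$ does not. \qed

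For instance, the bar graph with column heights $3,3,2,3,3$ has the nodes $\{1,2\}\times\{1,2,3\}$, $\{4,5\}\times\{1,2,3\}$ and $\{1,\dots,5\}\times\{1,2\}$. The placement $F$ in Figure~1 has the words $21$, $12$, $122$, and $(\cro,\nes,\al)=(3,1,4)$. Its image has the words $12$, $21$, $221$, and $(\cro,\nes,\al)=(1,3,4)$.

\begin{figure}[h]
\[
F=\begin{matrix}
\blacksquare&\square& &\square&\blacksquare\\
\square&\square&\blacksquare&\blacksquare&\square\\
\square&\blacksquare&\square&\square&\square
\end{matrix}
\qquad\qquad
\varphi(F)=\begin{matrix}
\square&\blacksquare& &\blacksquare&\square\\
\blacksquare&\square&\blacksquare&\square&\square\\
\square&\square&\square&\square&\blacksquare
\end{matrix}
\]
\caption{\small The involution on a bar graph; the rooks are black}
\end{figure}

\begin{rmk}\rm
The nodes of $\Delta_n$ are $\{1,\dots,j-1\}\times\{j,\dots,n\}$ for $2\le j<n$, with parts $\{j\}$ and $\{j+1,\dots,n\}$. For a partition, the tokens on this node are the vertices called vacant in \cite{KZ}, and a letter $1$ marks the one joined to $j$. Reversing the word counts its rank from the other end, which is the rule of \cite{KZ}.
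\end{rmk}

\section{Proof of Theorem~\ref{thm:boards} via Hilbert series}

\subsection{Reduction to three rooks}

Let $I$ be a finite set of columns and $S=\mathbb Q[z_x:x\in I]$. For a pair $e=\{a<b\}$ in $I$, put $\alpha_e=z_a-z_b$.

\begin{lem}\label{lem:crt}
Let $E$ be a set of pairs in $I$, and let $g_e\in S$ for $e\in E$. Suppose that
\begin{itemize}
\item[(i)] $g_e-g_{e'}\in(\alpha_e,\alpha_{e'})$ whenever $e,e'\in E$ are disjoint;
\item[(ii)] for each three-element set $T\subseteq I$ there is $g_T\in S$ with $g_T\equiv g_e\pmod{\alpha_e}$ for all $e\in E$ contained in $T$.
\end{itemize}
Then there is $g\in S$ with $g\equiv g_e\pmod{\alpha_e}$ for all $e\in E$.
\end{lem}

\pf We use induction on $|E|$, the empty case being trivial. Fix $e_0=\{a,b\}\in E$ and subtract from all the data a solution for $E\setminus\{e_0\}$. Since $g_e$ matters only modulo $\alpha_e$, we may assume that $g_e=0$ for $e\neq e_0$.

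Work in the polynomial ring $S/(\alpha_{e_0})$. By (i), $g_{e_0}$ is divisible there by $\alpha_e$ for each $e\in E$ disjoint from $e_0$. For $c\in I\setminus e_0$, let $\pi_c$ be the product of the $\alpha_e$ over those of $\{a,c\},\{b,c\}$ that are in $E$. Then $\pi_c$ divides $g_{\{a,b,c\}}$ in $S$, so it divides $g_{e_0}$ in $S/(\alpha_{e_0})$. In this quotient the divisors just found are nonzero and pairwise coprime, and their product is $\Pi=\prod_{e\in E\setminus\{e_0\}}\alpha_e$. Hence $g_{e_0}\equiv u\Pi\pmod{\alpha_{e_0}}$ for some $u\in S$, and $g=u\Pi$ is a solution. \qed

An \emph{orientation} of a board is any choice of a positive diagonal in each frame of $Q$. A flip is \emph{descending} if it replaces a positive diagonal by a negative one. The orientation is \emph{admissible} if descending flips form no cycle and every class with three rooks is bipolar. The first condition is automatic for a potential. The reverse of an admissible orientation is admissible.

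\begin{prop}\label{prop:hilbert}
For every class $K$ of a board, the polynomial $\sum_{F\in K}t^{\pos(F)}$ is the same for all admissible orientations.
\end{prop}

\pf Let $I$ be the set of occupied columns. Let $H$ be the graded vector space of families $(f_F)_{F\in K}$ in $S$ such that $f_F\equiv f_{F'}\pmod{\alpha_e}$ whenever $F$ and $F'$ differ by a flip in the pair of columns $e$. Its definition involves no orientation. We show that its Hilbert series is
\begin{equation}\label{eq:hilbert}
(1-t)^{-|I|}\sum_{F\in K}t^{\pos(F)}.
\end{equation}

Number the elements of $K$ as $F_1,\dots,F_N$ so that descending flips lower the index. Define $H_k$ like $H$, using only $F_1,\dots,F_k$ and the flips among them. Fix $F=F_k$, and let $E$ be the set of pairs of columns in which $F$ has a positive diagonal. The neighbours of $F$ of smaller index are the placements $F^e$ obtained by flipping some $e\in E$. So the kernel of the restriction $H_k\to H_{k-1}$ is a copy of the ideal generated by $\prod_{e\in E}\alpha_e$, with Hilbert series $t^{\pos(F)}(1-t)^{-|I|}$. To prove \eqref{eq:hilbert} it remains to show that the restriction is onto. Given $f\in H_{k-1}$, it suffices to check the hypotheses of Lemma~\ref{lem:crt} for $g_e=f_{F^e}$.

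If $e,e'\in E$ are disjoint, flipping both gives a common neighbour of $F^e$ and $F^{e'}$ of index less than $k$. This proves (i).

For (ii), let $L$ be the set of placements reached from $F$ by flips inside $T$. Forgetting the other rooks turns $L$ into a class with three rooks. As this class is acyclic and bipolar, it has a bottom, reached from every element by descending flips, and a top, from which every element is so reached. There is nothing to prove if $T$ contains at most one pair of $E$.
\begin{itemize}
\item Suppose that $T$ contains exactly two, $e$ and $e'$. Descend from $F^e$ and from $F^{e'}$ to the bottom of $L$. All indices met are less than $k$. Each step changes $f$ by an element of $(\alpha_e,\alpha_{e'})$, since this ideal contains all differences of the variables of $T$. Hence $g_e-g_{e'}=u\alpha_e+u'\alpha_{e'}$ for some $u,u'\in S$, and $g_T=g_e-u\alpha_e$ works.
\item Suppose that $T$ contains three. By Lemma~\ref{lem:windows}, $L$ is a star or $K_{3,3}$. A star is not bipolar, because each of its three leaves has $\pos=0$ or $\nega=0$. So $L=K_{3,3}$, with top $F$, and its other five elements have index less than $k$. Let $A,B,C$ be the neighbours of $F$ and $U,V$ the remaining elements, and put
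\[
g_T=f_A+f_B+f_C-f_U-f_V.
\]
For each pair $e\subset T$, the flips in $e$ form a perfect matching of $L$. It matches $F$ with $F^e$, and the other two neighbours of $F$ with $U$ and $V$. Thus $g_T\equiv f_{F^e}\pmod{\alpha_e}$. \qed
\end{itemize}

We can now prove the ``if'' parts of Theorem~\ref{thm:boards} for placements. For (a), apply Proposition~\ref{prop:hilbert} to $\omega$ and $-\omega$.

In case (b) the board is flat. Define a second orientation by calling a pair as in \eqref{eq:pairs} positive when its left rook is in the part with the smaller number. For this orientation $\pos=\sum_\nu\coinv(w_\nu)$ and $\nega=\sum_\nu\inv(w_\nu)$. By Lemma~\ref{lem:code} every class is bipolar and homogeneous for it, and by the proof of that lemma descending flips form no cycle. So it is admissible. The sum $\pos+\nega$ does not depend on the orientation. Proposition~\ref{prop:hilbert}, Lemma~\ref{lem:code} and \eqref{eq:macmahon} therefore give, for the original potential and every class $K$,
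\begin{equation}\label{eq:product}
\sum_{F\in K}p^{\pos(F)}q^{\nega(F)}=\prod_\nu\frac{[m_{\nu,1}+m_{\nu,2}+\cdots]!}{[m_{\nu,1}]!\,[m_{\nu,2}]!\cdots}.
\end{equation}
Here $m_{\nu,i}$ is the number of rooks of $\nu$ in its $i$-th part, which is constant on $K$. The right-hand side is symmetric in $p,q$ and does not involve $\omega$.

\subsection{Arbitrary row and column sums}

Let $\lambda$ have column sums $c_x$. Replace each column $x$ of $P$ by $c_x$ consecutive copies $x^1,\dots,x^{c_x}$, obtaining a shape $P'$. Let $Q'$ consist of the frames of $P'$ that lie in two copies of one column, and those that project onto a frame of $Q$. This set is closed. Put $\omega'(x^i,y)=\omega(x,y)+\varepsilon iy$, with $\varepsilon>0$ so small that frames projecting onto $Q$ keep their signs.

Let $\lambda'$ have the row sums of $\lambda$ and all column sums $1$. A placement of type $\lambda'$ amounts to a filling $M$ of type $\lambda$ together with, for each $x$, a word having $M(x,y)$ letters $y$. Its positive and negative pairs are those counted by $\pos(M)$ and $\nega(M)$, and the coinversions and inversions of these words. By \eqref{eq:macmahon}, the generating polynomial on the new board is
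\begin{equation}\label{eq:copies}
Z'_{\lambda'}(p,q)=Z_\lambda(p,q)\prod_x[c_x]!.
\end{equation}

It remains to see that the new board inherits the conditions on three rooks. A class in copies of three different columns is a copy of a class of $(P,Q)$. We claim that every other class with three rooks is bipolar and homogeneous. This is clear for three copies of one column, and by Lemma~\ref{lem:windows} for rooks in at most two rows.

Suppose then that the rooks occupy three rows, two copies of $x$, and a copy of a column $d\neq x$. The relation ``$y=y'$ or $\{x,d\}\times\{y,y'\}\in Q$'' is an equivalence on the three rows. Let $Y$ be the set of rows equivalent to that of the rook in $d$. The class consists of the $2|Y|$ arrangements in which this rook stays in $Y$, and each has degree $|Y|$. We have $\pos=0$ exactly when its row minimizes $\omega(d,y)-\omega(x,y)$ over $Y$ (a void condition if $|Y|=1$) and the other two rooks form a negative pair. The minimizer is unique because $\omega$ is a potential. The case $\nega=0$ is symmetric.

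This proves the claim. With \eqref{eq:copies}, it gives the ``if'' parts of Theorem~\ref{thm:boards}, and the independence from $\omega$, for all types.

\subsection{Necessity}

Put $\delta_\lambda=Z_\lambda(1,0)-Z_\lambda(0,1)$. The identity in (a) implies $\delta_\lambda=0$. Suppose that a class with three rooks is not bipolar. By Lemma~\ref{lem:windows}, it consists of transversals of a window of kind B, C, D or E. Let $\lambda$ be the type of these transversals. We find a nonzero $\delta$ in each case. We may replace $\omega$ by $-\omega$, which only exchanges $p$ and $q$.

\medskip\noindent{\it Kind B.} Up to this exchange, $Z_\lambda=p^2+2q+\text{const}$, so $\delta_\lambda\neq0$.

\medskip\noindent{\it Kind C.} If the centre of the star has $k$ positive pairs, then
\[
Z_\lambda=p^kq^{3-k}+(3-k)p+kq+\text{const}.
\]
For $k=0,1,2,3$ we get $\delta_\lambda=2,1,-1,-2$.

\medskip\noindent{\it Kind E.} Write $\omega(F)$ for the sum of $\omega$ over $F$. If $\delta_\lambda=0$, then $\omega$ has at least two local minima and at least two local maxima on $K_{3,3}$. Two local minima lie on the same side. So do two local maxima, and they lie on the other side, since a side has only three vertices. We can thus name the sides $\{A_1,A_2,A_3\}$ and $\{B_1,B_2,B_3\}$ so that $A_1,A_2$ are local minima and $B_2,B_3$ are local maxima. Then $\omega(A_i)<\omega(B_i)$ for all $i$. This is impossible, because each side is a partition of the nine cells.

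\medskip\noindent{\it Kind D.} Name the cells of the window, up to a permutation of its rows and columns, as
\begin{equation}\label{eq:names}
\begin{matrix}a&b&u\\ c&d&v\\ r&s&h\end{matrix}
\end{equation}
and write fillings as monomials. The $4$-cycle is $avs$, $bvr$, $dur$, $cus$. Its flips are $as\leftrightarrow br$, $bv\leftrightarrow du$, $dr\leftrightarrow cs$ and $cu\leftrightarrow av$. An acyclic $4$-cycle fails to be bipolar exactly when local maxima and minima alternate on it. This happens if and only if
\begin{equation}\label{eq:bad}
av\text{ and }bv\text{ have opposite signs, and so do }as\text{ and }cs.
\end{equation}
Indeed, alternation implies \eqref{eq:bad}. Conversely, under \eqref{eq:bad} the cycle alternates if $av$ and $as$ have the same sign, and it would be a directed cycle otherwise.

So we may assume that $av,as,du,dr$ are positive and $bv,br,cu,cs$ are negative. Let $\mu$ be the type with sums $2$ in the row and the column of $a$, and sums $1$ in the other rows and columns of the window. Let $\theta$ and $\bar\theta$ be the contributions of $ad$ and $bc$, so that $\{\theta,\bar\theta\}=\{p,q\}$. The fillings of type $\mu$ and their terms in \eqref{eq:Z} are
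\[
\begin{array}{ccccc|cc}
a^2vs&abvr&acus&adur&bcur&a^2dh&abch\\[2pt] \hline
\rule{0pt}{22pt}\dfrac{p^4}{p+q}&pq^2&pq^2&\theta p^2&\bar\theta q^2&\dfrac{\theta^2}{p+q}&\bar\theta
\end{array}
\]
where the last two occur only if $h\in P$. The fourth and fifth terms have a symmetric sum, and so do the last two. Hence $\delta_\mu=1$. This completes the proof of (a).

\medskip
Now suppose that every $Z_\lambda$ is symmetric. By (a) all classes with three rooks are bipolar, so there is no window of kind C. Suppose that there is one of kind B. In the notation \eqref{eq:names}, let its frames be $\{a,b,c,d\}$ and $\{d,v,s,h\}$. The path $bch$, $adh$, $avs$ is bipolar exactly when
\begin{equation}\label{eq:good}
ad\text{ and }dh\text{ have opposite signs.}
\end{equation}
Say that $ad$ is positive, and take the same type $\mu$. The only fillings with an entry greater than $1$ are $a^2dh$ and $a^2vs$, so
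\[
Z_\mu(p,q)=\frac{p^2q+p}{p+q}+\text{a polynomial}.
\]
Symmetry would force $p+q$ to divide $(p^2q+p)-(pq^2+q)=(p-q)(pq+1)$, which is false. So the board is flat, and (b) follows. All the types used have total sum $3$ or $4$. Theorem~\ref{thm:boards} is proved. \qed

\subsection{Corner and charged statistics}

\noindent{\it Proof of Corollary~\ref{cor:corners}.}
When $Q$ contains all frames, a window $W$ is of kind E if $W\subseteq P$, of kind D if exactly one cell is missing, and of kind B exactly in case (ii). Kind C does not occur, since its frames cover $W$. Kind E is bipolar, $\pos$ and $\nega$ being the numbers of coinversions and inversions of a permutation.

In kind D, $av$ and $bv$ have opposite signs exactly when the column of $h$ lies between the other two, and similarly for $as$, $cs$ and the row of $h$. So \eqref{eq:bad} says that $h$ is the centre. In kind B, the complete row and column meet in $d$, and \eqref{eq:good} says that exactly one of them is the middle one. Both assertions now follow from Theorem~\ref{thm:boards}. \qed

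\noindent{\it Proof of Corollary~\ref{cor:charges}.}
The board is flat if and only if $P$ has no dent. We must decide when the windows of kinds D and E are bipolar.

In kind D, $h$ is the outer corner of the quadrant not contained in $P$. Hence $av$ and $bv$ are both crossings or both nestings. Their signs differ exactly when the southeast corners of their frames have different charges. These corners coincide if $h$ is in the right-hand column. The same holds for $as$ and $cs$, whose frames have the same southeast corner if $h$ is in the bottom row. So \eqref{eq:bad} requires $h$ to be the northwest corner, and it then reads $\chi(x_2,y_1)\neq\chi(x_3,y_1)\neq\chi(x_3,y_2)$.

In kind E, let $h$ be the southeast corner of the window. The diagonals through $h$ all have the same sign, say positive. By the preceding paragraph, the four transversals avoiding $h$ form a bipolar $4$-cycle. The other two are adjacent, and every edge between them and the cycle descends towards the cycle. All six transversals lie on such edges. So $\nega=0$ only for the higher of the two transversals through $h$, and $\pos=0$ only at the bottom of the cycle. Thus kind E is always bipolar, and Theorem~\ref{thm:boards}(b) applies. \qed

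For instance, remove the northwest cell from a rectangle with three rows and four columns, and give the charge $-1$ to the southeast cell only. The placements with row sums $(1,2,1)$ on this moon polyomino give the asymmetric polynomial
\[
2p^4+p^3q+2p^2q^2+3pq^3+q^4.
\]

\begin{rmk}\rm
Unlike Theorem~\ref{thm:shapes}, the necessity in Theorem~\ref{thm:boards} may use one column sum equal to $2$. This cannot be avoided. With all frames counted, the $3\times3$ square without its centre is symmetric for every type of placement, its transversals giving $2p^2+2q^2$. We do not list such accidental cases. By \eqref{eq:copies}, each of them loses the symmetry for placements once a suitable column is doubled. So Corollary~\ref{cor:corners} describes the largest family of shapes, closed under doubling a column, on which the symmetry of \cite{PYY} holds for all types of placements.
\end{rmk}

\end{document}
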